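\documentclass[10pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[a4paper, left=1in, right=1in, top=1.3in, bottom=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the failure of the MCP in step two]{A short proof that measure contraction can fail on two-step ideal sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C17, 53C21}
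\keywords{measure contraction property, sub-Riemannian manifold, flat function}

\begin{document}

\begin{abstract}
Rizzi and Zhang recently found a compact ideal sub-Riemannian manifold, equiregular and of step~$2$, on which no $\MCP(K,N)$ holds, whichever smooth positive measure is used. We give a short and elementary proof of their theorem. Our example is a variant of theirs, given by a closed formula on the four-dimensional torus. We contradict the definition of the $\MCP$ directly, by enclosing the intermediate points of a small set in a thin box. The distance is never differentiated, and the main tools are the inverse function theorem and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

The curvature-dimension conditions of Lott--Villani \cite{LV09} and Sturm \cite{S06} extend lower Ricci bounds to metric measure spaces, but they fail on sub-Riemannian manifolds that are not Riemannian \cite{J21,RS23}. A substitute is the measure contraction property $\MCP(K,N)$ of Ohta \cite{O07} and Sturm \cite{S06}. At small scales, it says that a set retains at least about $s^N$ times its measure when it is contracted along geodesics towards a point by the factor $s$.

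Juillet \cite{J09} established this property for the Heisenberg groups. Badreddine and Rifford \cite{BR20} later showed that all compact real-analytic structures of step~$2$ satisfy $\MCP(0,N)$ with $N$ finite. Whether smoothness would suffice was settled by Rizzi and Zhang, who proved the following.

\begin{theorem}[{\cite[Theorem 1]{RZ26}}]\label{tmain}
There is a compact sub-Riemannian manifold $M$, equiregular, ideal and of step~$2$, with the following property. If $\mu$ is any smooth positive measure on $M$, and $K\in\R$, $N\in(1,\infty)$ are arbitrary, then $(M,d,\mu)$ does not satisfy $\MCP(K,N)$.
\end{theorem}

Ideal structures with no $\MCP$ had been found before, in higher step, by Borza and Rizzi \cite{BR25}.

The purpose of this note is to give a simpler proof of Theorem~\ref{tmain}. We show that one can take the torus $(\R/2\pi\Z)^4$, with coordinates $(x,y,z,w)$ and orthonormal frame
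\[
\cos\theta\,\partial_x+\sin\theta\,\partial_w,\qquad \partial_y,\qquad \partial_z,\qquad\text{where}\quad \theta=z+e^{-1/\sin^2 y}.
\]

The proof in \cite{RZ26}, which is the only earlier one we know of, translates the $\MCP$ into an upper bound for the sub-Laplacian of the squared distance. It uses the theory of cut and conjugate points to locate smooth points of the distance, and finds a second derivative there by weak compactness and constrained minimization. A function $A$ is then assembled from infinitely many bumps so that this derivative is unbounded, and the structure is finally passed to a nilmanifold. None of these steps is needed here. The argument also shows that the only degeneracy required of $A$ is a zero of infinite order; see Remark~\ref{rRZ}.

Several ingredients do come from \cite{RZ26}. Our frame is their frame $\partial_x+(z+A(y))\partial_w$, $\partial_y$, $\partial_z$, with the first field bent as in the standard contact structure of the three-torus. We test the $\MCP$ along the same straight line, and our proof that the structure is ideal follows \cite[Proposition~11]{RZ26}. The completion of the square in Lemma~\ref{lclose} occurs, for particular endpoints, in the proof of \cite[Lemma~13]{RZ26}. The principle that the rate of contraction as $s\to0$ bounds $N$ from below is also well known. It underlies the notion of geodesic dimension \cite{ABR18,R16}, and Nicolussi Golo and Zhang \cite{NZ23} applied it along exceptional geodesics of Carnot groups. In those works the rate is read from the Jacobian of the exponential map, which we replace by a crude estimate on controls.

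\subsection{Sketch of the argument}

Let $\bar u$ be the constant control of a short segment of the $y$-axis issuing from the origin. The segment is not abnormal, so controls that are $\eps$-close to $\bar u$ reach a set $\Omega_\eps$ of measure at least $c\eps^4$. Every \emph{minimizing} control that reaches $\Omega_\eps$ is again $\eps$-close to $\bar u$, because $\|u\|^2-\|u-\bar u\|^2$ depends only on the endpoint. At time $s$, the corresponding geodesics therefore lie in a box with three sides of length $2\eps$. The fourth side, in the direction of $w$, is shorter by a factor $\max|\theta|$, where the maximum is over times up to $s$. As $\eps\to0$, this factor becomes at most $e^{-1/s^2}$. The $\MCP$ would force it to be at least a constant times $s^N$, which is impossible for small $s$.

\subsection*{Use of AI}
The argument and the text of this note were produced by an AI system (Claude).

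\section{Preliminaries}

\subsection{Sub-Riemannian manifolds}

The facts recalled here can be found in \cite{ABB20,R14}. We only need the case $M=\T^n=(\R/2\pi\Z)^n$, where vector fields are periodic maps $\R^n\to\R^n$.

Let $X_1,\dots,X_m$ be smooth, pointwise independent, bracket-generating vector fields, with $m<n$. They define a sub-Riemannian structure for which they are orthonormal. If the fields $X_i$ and $[X_i,X_j]$ span every tangent space, the structure is \emph{equiregular of step~$2$}.

A \emph{control} is an element $u\in L^2([0,1],\R^m)$, and $\|u\|$ denotes its $L^2$ norm. Its trajectory from $q\in M$ is the solution of
\[
\dot\gamma_u=\sum_{i=1}^m u_iX_i(\gamma_u),\qquad \gamma_u(0)=q .
\]
The \emph{end-point map} $E_q(u)=\gamma_u(1)$ is smooth, and $dE_q(u)v=\eta(1)$, where $\eta$ solves the linearized equation
\begin{equation}\label{elin}
\dot\eta=\sum_{i=1}^m\big(u_i\,DX_i(\gamma_u)\,\eta+v_i\,X_i(\gamma_u)\big),\qquad \eta(0)=0 .
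\end{equation}
The sub-Riemannian distance is $d(q,q')=\inf\{\|u\|: E_q(u)=q'\}$. It induces the usual topology, so $(M,d)$ is compact and hence complete. A control attaining the infimum is called \emph{minimizing}. The trajectories of minimizing controls are exactly the \emph{minimizing geodesics}, that is, the shortest paths of $(M,d)$ parametrized on $[0,1]$ with constant speed. Such a geodesic is \emph{abnormal} if $dE_q(u)$ is not surjective. A complete structure is \emph{ideal} if all its abnormal minimizing geodesics are constant.

The next lemma is the classical necessary condition for abnormality. We include its proof.

\begin{lemma}\label{ladj}
If $dE_q(u)$ is not surjective, there is a nowhere vanishing, absolutely continuous $p:[0,1]\to\R^n$ such that, for all $1\le j\le m$ and $1\le k\le n$,
\begin{equation}\label{eadj}
p\cdot X_j(\gamma_u)=0\quad\text{on }[0,1],\qquad\quad \dot p_k=-\sum_{i=1}^m u_i\;p\cdot\partial_kX_i(\gamma_u)\quad\text{a.e.}
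\end{equation}
\end{lemma}

\begin{proof}
Choose $p(1)\ne0$ orthogonal to the image of $dE_q(u)$, and solve the linear differential equation in \eqref{eadj} backwards. The solution never vanishes. By \eqref{elin}, for every control $v$,
\[
0=p(1)\cdot\eta(1)=\int_0^1\frac{d}{dt}(p\cdot\eta)\,dt=\int_0^1\sum_{j=1}^m v_j\;p\cdot X_j(\gamma_u)\,dt .
\]
Hence the continuous functions $p\cdot X_j(\gamma_u)$ are zero.
\end{proof}

\subsection{Measure contraction property}

Let $\mu$ be a smooth positive measure on $M$. For $K\in\R$, let $\mathsf s_K$ solve $\mathsf s_K''+K\mathsf s_K=0$ with $\mathsf s_K(0)=0$ and $\mathsf s_K'(0)=1$. For $N>1$ and $s\in[0,1]$, put
\[
\beta_s(\rho)=s\left[\frac{\mathsf s_K(s\rho/\sqrt{N-1})}{\mathsf s_K(\rho/\sqrt{N-1})}\right]^{N-1},\qquad \beta_s(0)=s^N .
\]
We write $e_s(\gamma)=\gamma(s)$, and we denote the set of $s$-intermediate points between $q$ and $\Omega\subset M$ by
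\[
Z_s(q,\Omega)=\{\gamma(s):\ \gamma\text{ is a minimizing geodesic},\ \gamma(0)=q,\ \gamma(1)\in\Omega\}.
\]

\begin{definition}[{see \cite[Definition 2.1]{O07}}]\label{dMCP}
The space $(M,d,\mu)$ satisfies $\MCP(K,N)$ if the following holds for every $q\in M$ and every Borel set $\Omega$ with $0<\mu(\Omega)<\infty$, contained in the ball $B(q,\pi\sqrt{(N-1)/K})$ when $K>0$. There is a probability measure $\Pi$ on the minimizing geodesics starting at $q$ such that $(e_1)_*\Pi=\mu|_\Omega/\mu(\Omega)$ and
\[
\mu\ \ge\ \mu(\Omega)\,(e_s)_*\big(\beta_s(d(q,\gamma(1)))\,\Pi(d\gamma)\big),\qquad \forall\,s\in[0,1].
\]
The weaker condition $\MCP_\loc(K,N)$ asks that every point have a neighbourhood $\mathcal O$ such that this holds for $q\in\mathcal O$ and $\Omega\subset\mathcal O$.
\end{definition}

Evaluating both sides on a Borel set $Q\supset Z_s(q,\Omega)$, we get
\begin{equation}\label{eMCP}
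\mu(Q)\ge\int_\Omega\beta_s(d(q,q'))\,d\mu(q').
\end{equation}
The formulation used in \cite[Definition~2]{RZ26} imposes the same lower bound on a subset of $Z_s(q,\Omega)$, so it implies \eqref{eMCP} too.

Since $\mathsf s_K(t)/t\to1$ as $t\to0$, we have $\beta_s(\rho)\ge s^N/2$ for all $s\in[0,1]$ once $\rho$ is small enough. Thus, under $\MCP(K,N)$ or its local version, for each $q\in M$ there is $r>0$ such that
\begin{equation}\label{epower}
\mu(Q)\ge\tfrac12\,s^N\mu(\Omega)\qquad\text{for all $s\in[0,1]$ and all Borel sets $\Omega\subset B(q,r)$, $Q\supset Z_s(q,\Omega)$.}
\end{equation}
This is the only consequence of the $\MCP$ that we use.

\section{Construction of the structure}

Theorem~\ref{tmain} will follow from a criterion involving one function of one variable.

\begin{theorem}\label{tflat}
Let $A\in C^\infty(\R)$ be $2\pi$-periodic. On $\T^4$, with coordinates $(x,y,z,w)$, put $\theta=z+A(y)$ and
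\begin{equation}\label{eframe}
X_1=\cos\theta\,\partial_x+\sin\theta\,\partial_w,\qquad X_2=\partial_y,\qquad X_3=\partial_z .
\end{equation}
Suppose that
\begin{enumerate}[\upshape(i)]
\item there is no non-empty open interval on which $A$ is affine;
\item $A$ is flat at $0$, that is, $A(y)=O(|y|^k)$ as $y\to0$, for every $k\ge1$.
\end{enumerate}
Then \eqref{eframe} defines an ideal structure, equiregular of step~$2$. For all smooth positive measures $\mu$, all $K\in\R$ and all $N\in(1,\infty)$, the space $(\T^4,d,\mu)$ violates $\MCP_\loc(K,N)$, and hence $\MCP(K,N)$.
\end{theorem}

We prove the criterion in Subsection~\ref{ssflat} and apply it in Subsection~\ref{ssmain}.

\subsection{Proof of Theorem \ref{tflat}}\label{ssflat}

The bracket $[X_3,X_1]=-\sin\theta\,\partial_x+\cos\theta\,\partial_w$ completes $X_1,X_2,X_3$ to a basis at every point, so the structure is equiregular of step~$2$. The trajectory of a control $u$ solves
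\begin{equation}\label{esys}
\dot x=u_1\cos\theta,\qquad \dot y=u_2,\qquad \dot z=u_3,\qquad \dot w=u_1\sin\theta .
\end{equation}

\begin{proposition}\label{pideal}
Under assumption \textup{(i)}, the structure \eqref{eframe} is ideal.
\end{proposition}

\begin{proof}
Let $\gamma_u$ be an abnormal minimizing geodesic, and let $p=(p_x,p_y,p_z,p_w)$ be given by Lemma~\ref{ladj}. Orthogonality to $X_2$ and $X_3$ means that $p_y=p_z=0$. The frame does not depend on $x$ or $w$, so $(p_x,p_w)$ is a constant vector, necessarily non-zero. Orthogonality to $X_1$ and the equation for $\dot p_z$ read
\[
p_x\cos\theta+p_w\sin\theta=0,\qquad u_1\,(p_x\sin\theta-p_w\cos\theta)=0\quad\text{a.e.}
\]
The first equation leaves two possible values for $\theta$ modulo $2\pi$, so $\theta$ is constant along $\gamma_u$. It also gives $|p_x\sin\theta-p_w\cos\theta|=|(p_x,p_w)|\neq0$, so $u_1=0$ by the second equation.

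By \eqref{esys}, the constant control $(0,b_2,b_3)=\int_0^1u\,dt$ now has the same endpoint as $u$. Its norm is strictly smaller unless $u$ is constant. As $u$ is minimizing, $u=(0,b_2,b_3)$, and so
\[
0=\dot\theta=b_3+b_2\,A'(y(0)+b_2t),\qquad\forall\,t\in[0,1].
\]
Assumption (i) forces $b_2=0$, and then $b_3=0$. Hence $\gamma_u$ is constant.
\end{proof}

From now on all trajectories start at the origin, and we write $E=E_0$.

\begin{lemma}\label{lclose}
Let $\tau\in(0,1]$, and let $\bar u$ be the constant control $(0,\tau,0)$. If $E(v)=E(u)$ and $\|v\|\le\|u\|<\pi$, then
\[
\|v-\bar u\|\le\|u-\bar u\| .
\]
In particular, $\bar u$ is minimizing.
\end{lemma}

\begin{proof}
The numbers $\int_0^1u_2\,dt$ and $\int_0^1v_2\,dt$ lie in $(-\pi,\pi)$, and they agree modulo $2\pi$ by \eqref{esys}. They are therefore equal. Thus $\langle u,\bar u\rangle_{L^2}=\langle v,\bar u\rangle_{L^2}$, and
\[
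\|v-\bar u\|^2-\|u-\bar u\|^2=\|v\|^2-\|u\|^2\le0 .
\]
For the last assertion, take $u=\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tflat}]
It remains to disprove $\MCP_\loc(K,N)$. Suppose that \eqref{epower} holds at $q=0$ for some $\mu$, $N$ and $r$. Fix $\tau=\min\{1,r/3\}$ and $\bar u=(0,\tau,0)$. Below, $c$ and $C$ are positive constants that may depend on $A$, $\mu$ and $\tau$, but not on $\eps$ or $s$.

\smallskip
\emph{Step 1: the target set.} By Lemma~\ref{lclose} and Proposition~\ref{pideal}, $dE(\bar u)$ is surjective. Choose a four-dimensional space $V$ of controls on which it is an isomorphism, and define the compact sets
\[
\Omega_\eps=\{E(\bar u+h):\ h\in V,\ \|h\|\le\eps\},\qquad 0<\eps\le\tau .
\]
The controls $\bar u+h$ have norm at most $2\tau<\min\{\pi,r\}$, so $\Omega_\eps\subset B(0,r)$. By the inverse function theorem, $V\ni h\mapsto E(\bar u+h)$ is a diffeomorphism near $0$. Hence, for all small $\eps$,
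\begin{equation}\label{elower}
\mu(\Omega_\eps)\ge c\,\eps^4 .
\end{equation}

\smallskip
\emph{Step 2: the intermediate points.} Fix $s\in(0,1]$, and put $a(\rho)=\max_{|y|\le\rho}|A(y)|$. Let $v$ be any minimizing control with $E(v)\in\Omega_\eps$. Then $E(v)=E(\bar u+h)$ for some $h$ with $\|h\|\le\eps$, and $\|v\|\le\|\bar u+h\|$. Lemma~\ref{lclose} gives $\|v-\bar u\|\le\eps$. So each of $v_1$, $v_2-\tau$ and $v_3$ has $L^1$ norm at most $\eps$. By \eqref{esys}, the lift of $\gamma_v$ to $\R^4$ starting at $0$ satisfies
\[
|x(t)|\le\eps,\qquad |y(t)-\tau t|\le\eps,\qquad |z(t)|\le\eps,\qquad\forall\,t\in[0,1].
\]
Consequently
\[
|w(s)|\le\int_0^s|v_1|\,|z+A(y)|\,dt\le\eps\,\big(\eps+a(\tau s+\eps)\big).
\]
These four inequalities, at time $s$, define a box in $\R^4$ that does not depend on $v$. Its projection $Q$ to $\T^4$ contains $Z_s(0,\Omega_\eps)$. Since $\mu$ has bounded density,
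\begin{equation}\label{eupper}
\mu(Q)\le C\,\eps^4\,\big(\eps+a(\tau s+\eps)\big).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Insert \eqref{elower} and \eqref{eupper} into \eqref{epower}, divide by $\eps^4$, and let $\eps\to0$. As $a$ is continuous, we obtain
\begin{equation}\label{efinite}
a(\tau s)\ge\frac{c}{2C}\,s^N,\qquad\forall\,s\in(0,1].
\end{equation}
By assumption (ii), however, $a(\tau s)=o(s^N)$ as $s\to0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{tmain}}\label{ssmain}

\begin{proof}
Since $\T^4$ is compact, we only have to exhibit a function to which Theorem~\ref{tflat} applies. Take
\[
A(y)=e^{-1/\sin^2y}\quad\text{for }y\notin\pi\Z,\qquad A(y)=0\quad\text{for }y\in\pi\Z .
\]
This function is smooth and $2\pi$-periodic, and (ii) holds because $0\le A(y)\le e^{-1/y^2}$ for $y\neq0$. On each interval $(k\pi,(k+1)\pi)$ it is real-analytic and positive, and it tends to $0$ at both ends. It is therefore not affine on that interval nor, by analyticity, on any open subinterval. This gives (i).
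\end{proof}

We close with two by-products of the argument.

\begin{remark}[The structure of Rizzi and Zhang]\label{rRZ}
The proof of Theorem~\ref{tflat} also works on $\R^4$, with no periodicity assumption, when $X_1$ is replaced by the field $\partial_x+\theta\,\partial_w$ of \cite{RZ26}. The bounds $|\dot x|\le|u_1|$ and $|\dot w|\le|u_1|\,|\theta|$ used in Step~2 still hold. They also show that trajectories exist on $[0,1]$ and that balls are bounded in $\R^4$, so the structure is complete. The two equations in the proof of Proposition~\ref{pideal} become $p_x+p_w\theta=0$ and $u_1p_w=0$. Again $\theta$ is constant and $u_1=0$, and the rest is unchanged.

By Taylor's formula, a smooth function with a sequence of zeros $\tau_j\to0^+$ is flat at $0$. We thus recover the local result \cite[Theorem~8]{RZ26}, and we see that its hypothesis
\[
\Big(\int_0^1A(\tau_js)\,ds\Big)^2\Big/\int_0^1A(\tau_js)^2\,ds\longrightarrow1
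\]
can be dropped.
\end{remark}

\begin{remark}[Zeros of finite order]
Inequality \eqref{efinite} was derived without assumption (ii). For $A(y)=\sin^ky$, with $k\ge1$ an integer, it shows that $\MCP(K,N)$ can hold only if $N\ge k$. These structures are real-analytic. So the finite exponent provided by \cite{BR20} cannot be bounded in terms of dimension and rank, even among ideal structures on $\T^4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABB20}
A.~Agrachev, D.~Barilari, and U.~Boscain.
\emph{A comprehensive introduction to sub-Riemannian geometry}.
Cambridge Studies in Advanced Mathematics 181. Cambridge University Press, 2020.

\bibitem{ABR18}
A.~Agrachev, D.~Barilari, and L.~Rizzi.
Curvature: a variational approach.
\emph{Mem. Amer. Math. Soc.}, 256(1225), 2018.

\bibitem{BR20}
Z.~Badreddine and L.~Rifford.
Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups.
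\emph{Ann. Inst. Fourier (Grenoble)}, 70(6):2303--2330, 2020.

\bibitem{BR25}
S.~Borza and L.~Rizzi.
Failure of the measure contraction property via quotients in higher-step sub-Riemannian structures.
arXiv:2505.09681, 2025.

\bibitem{J09}
N.~Juillet.
Geometric inequalities and generalized Ricci bounds in the Heisenberg group.
\emph{Int. Math. Res. Not. IMRN}, (13):2347--2373, 2009.

\bibitem{J21}
N.~Juillet.
Sub-Riemannian structures do not satisfy Riemannian Brunn--Minkowski inequalities.
\emph{Rev. Mat. Iberoam.}, 37(1):177--188, 2021.

\bibitem{LV09}
J.~Lott and C.~Villani.
Ricci curvature for metric-measure spaces via optimal transport.
\emph{Ann. of Math. (2)}, 169(3):903--991, 2009.

\bibitem{NZ23}
S.~Nicolussi Golo and Y.~Zhang.
Curvature exponent and geodesic dimension on Sard-regular Carnot groups.
arXiv:2308.15811, 2023.

\bibitem{O07}
S.~Ohta.
On the measure contraction property of metric measure spaces.
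\emph{Comment. Math. Helv.}, 82(4):805--828, 2007.

\bibitem{R14}
L.~Rifford.
\emph{Sub-Riemannian geometry and optimal transport}.
SpringerBriefs in Mathematics. Springer, 2014.

\bibitem{R16}
L.~Rizzi.
Measure contraction properties of Carnot groups.
\emph{Calc. Var. Partial Differential Equations}, 55(3):Art.~60, 2016.

\bibitem{RS23}
L.~Rizzi and G.~Stefani.
Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries.
\emph{J. Funct. Anal.}, 285(9):110099, 2023.

\bibitem{RZ26}
L.~Rizzi and Y.~Zhang.
A two-step ideal sub-Riemannian structure with no measure contraction properties.
arXiv:2609.29698, 2026.

\bibitem{S06}
K.-T. Sturm.
On the geometry of metric measure spaces. I, II.
\emph{Acta Math.}, 196(1):65--131 and 133--177, 2006.

\end{thebibliography}

\end{document}
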